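\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{thm-restate}
\usepackage{fullpage}

\begin{document}

\title{Excess Flow and the Approximability of Minimum Flow Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The minimum flow decomposition problem asks for the fewest weighted paths that add up to a given flow in a directed acyclic graph (DAG). It is a basic step in network routing and in the assembly of RNA transcripts. A flow on $m$ edges always has a decomposition into $m$ paths, and to our knowledge no approximation ratio $O(m^{1-\varepsilon})$ was known for general DAGs.

Khan et al.\ [RECOMB 2022] studied a different question, namely which paths occur in every decomposition. They answered it using the \emph{excess flow}, the amount that survives along a path after all possible leakage is subtracted.

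We round a flow at all scales at once, with an analysis that resembles this accounting. If the optimum is $k$ and the largest flow value is $W$, we find in polynomial time an exact decomposition into $O(k^2+k\log W)$ paths, and one into $O(k^3\log^2 m)$ paths regardless of $W$. The resulting ratios are $O(\sqrt m+\log W)$ and $O((m\log m)^{2/3})$. The exponents $3$ and $2/3$ are optimal, assuming that sparse subset sums are pseudorandom below the range of the Lagarias--Odlyzko attack. We also show that any such tight bound implies that lattice problems are hard to approximate, and that the exponent $2/3$ cannot be matched by a gap reduction from SAT unless $\mathrm{NP}=\mathrm{coNP}$.
\end{abstract}

\section{Introduction}

A flow is usually computed or measured edge by edge, whereas its users need paths. In a communication network the paths are the routes to be installed~\cite{vatinlen,hartman,mumey}. In bioinformatics they are the RNA transcripts or viral strains whose superposition was sequenced~\cite{tomescu,baaijens}. Both settings favour few paths. This leads to the \emph{minimum flow decomposition} problem (MFD): given an integral $s$-$t$ flow $f$ on a DAG, write $f$ as a sum of as few positively weighted $s$-$t$ paths as possible. Throughout, $m$ is the number of edges, $W$ is the largest flow on an edge, and $k$ is the optimum.

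MFD is strongly NP-hard~\cite{vatinlen} and APX-hard~\cite{hartman}. It can be solved exactly in time $2^{O(k^2)}$ times a polynomial~\cite{kloster}, or by integer programming~\cite{dias}. Its approximability is much less understood, and C\'aceres et al.~\cite{caceres} point to the wide gap between the known upper and lower bounds.

\subsection{Approximation Algorithms for Flow Decomposition}

Repeatedly saturating an edge gives at most $m$ paths, and hence the ratio $m$. The \emph{greedy-width} heuristic of Vatinlen et al.~\cite{vatinlen} always removes a heaviest path. Hartman et al.~\cite{hartman} showed that its ratio is $\Omega(\sqrt m)$. Later, C\'aceres et al.~\cite{caceres} gave instances with $k=O(\log m)$ and $W=O(m)$ on which it uses $\Omega(m)$ paths. The difficulty is that a heavy path may exhaust edges that the light paths need to travel on.

The known guarantees avoid this difficulty by relaxing the problem or by restricting the graph. Hartman et al.~\cite{hartman} decompose all but an $\varepsilon$ fraction of the flow with $O(k/\varepsilon^2)$ paths. C\'aceres et al.~\cite{caceres} obtain the ratio $O(\log W)$ when negative weights are allowed. They also obtain a ratio logarithmic in the total flow on \emph{width-stable} DAGs, which include series-parallel graphs. For general DAGs, Mumey et al.~\cite{mumey} proved the ratio $L^{\log W}\log W$, where $L$ is the length of a longest path. Recently, Grigorjew et al.~\cite{grigorjew} showed how to use $\lfloor\log W\rfloor+1$ times the \emph{parallel-width} many paths. This is the closest earlier result to ours. However, the parallel-width can be $\Omega(m)$ when $k=O(\log m)$. Thus none of these results gives a ratio $O(m^{1-\varepsilon})$, even for polynomially bounded $W$.

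\subsection{Excess Flow as a Tool for Rounding}

Khan et al.~\cite{khan} set minimality aside and asked which paths are \emph{safe}, meaning that they are contained in a path of every decomposition. They define the excess flow of a path as the flow on its first edge minus the flow that can leak out at its internal vertices, and prove that a path is safe exactly when this is positive. Their algorithm then reads all safe paths off one candidate decomposition.

Our analysis has a similar quantity for the subgraph of heavy edges, and we borrow their terminology. We fix a fractional candidate decomposition, and call \emph{leakage} the total weight of its paths that leave this subgraph. The flow of an edge in excess of the leakage travels from $s$ to $t$ on heavy edges only, and so it can absorb a rounding error on that edge. We cut the candidate into nested layers, spaced so that the excess always covers the error. The layers can then be rounded independently, and \emph{every} choice of roundings keeps them nested. In this way heavy paths never take capacity that lighter paths need.

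Several other ingredients have precursors. Weights that are powers of two appear in~\cite{mumey,caceres,grigorjew}, and rounding scale by scale is standard for unsplittable flows~\cite{skutella}. Our candidate comes from the usual linear relaxation of a fixed charge~\cite{balinski}. Frank and Tardos~\cite{frank} used lattice reduction to replace large numbers by small ones, and Nguyen and Stern~\cite{nguyen} used it to recover random hidden weights from their subset sums. Lemma~\ref{lem:count} is a standard count for dissociated sets (see~\cite{lev}).

\subsection{Our Results}

We prove the following. Only Theorem~\ref{thm:hard} relies on an average-case assumption.

\begin{enumerate}
\item \textbf{A simple rounding algorithm for all DAGs.}

\begin{restatable}{theorem}{thmSimple}\label{thm:simple}
A decomposition into $O(k^2+k\log W)$ paths can be computed in deterministic polynomial time. Hence MFD can be approximated within $O(\sqrt m+\log W)$.
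\end{restatable}

In particular, the ratio is $O(\sqrt m)$ for polynomially bounded flows. On the instances of~\cite{caceres} where greedy-width uses $\Omega(m)$ paths, the algorithm uses $O(\log^2 m)$.

\item \textbf{A guarantee independent of the flow values.} Flow values are written in binary, so $\log W$ can exceed $m$. Lattice reduction removes this term.

\begin{restatable}{theorem}{thmGeneral}\label{thm:general}
A decomposition into $O(k^3\log^2 m)$ paths can be computed in deterministic polynomial time. Hence MFD can be approximated within $O((m\log m)^{2/3})$.
\end{restatable}

\item \textbf{A matching conditional lower bound.} The \emph{sparse subset sum assumption} says that the modular sum of $N^{\delta}$ out of $N$ random numbers of $N^{2-\delta}$ bits looks random. It is stated precisely in Section~\ref{sec:tight}.

\begin{restatable}{theorem}{thmHard}\label{thm:hard}
Let $\varepsilon>0$. Under the sparse subset sum assumption, no randomized polynomial-time algorithm for MFD guarantees the ratio $O(m^{2/3-\varepsilon})$, or the ratio $O((\log 2W)^{1-\varepsilon})$, or $k^{3-\varepsilon}(\log m)^{O(1)}$ paths. This holds even on series-parallel graphs.
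\end{restatable}

Under this assumption the approximation threshold of MFD is therefore $m^{2/3}$, up to factors $m^{\varepsilon}$. Our last theorem, proved in Appendix~\ref{apn:barrier}, explains why we use a cryptographic assumption in place of $\mathrm P\ne\mathrm{NP}$.

\begin{restatable}{theorem}{thmBarrier}\label{thm:barrier}
\textup{(a)} If, for a rational $0<\delta<1$, the closest vector problem in dimension $r$ has a polynomial-time $2^{r^\delta}$-approximation, then MFD has a polynomial-time $O(m^{(1+\delta)/(2+\delta)}\log^2m)$-approximation.

\textup{(b)} There is a constant $c$ with the following property. Unless $\mathrm{NP}=\mathrm{coNP}$, distinguishing $k\le K$ from $k>cK\sqrt m\log m$, for a given flow and positive integer $K$, is not NP-hard under many-one reductions.
\end{restatable}
\end{enumerate}

\section{Preliminaries and Notations}

Let $G$ be a DAG with a unique source $s$, a unique sink $t$, and a set $E$ of $m\ge2$ edges. Parallel edges are allowed. A \emph{signed flow} is a function $a\colon E\to\mathbb Q$ that satisfies conservation at every vertex other than $s$ and $t$. It is a \emph{flow} if it is nonnegative. Its \emph{value} $|a|$ is its total on the edges leaving $s$. A flow on a DAG satisfies $a(e)\le|a|$ for every edge $e$. Inequalities between flows are meant edge by edge. A \emph{path} is always an $s$-$t$ path, and we identify it with the flow that is $1$ on its edges and $0$ elsewhere. Logarithms are binary.

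The input is a flow $f$ with positive integers $f(e)\le W$, which we call the \emph{edge values}. A \emph{decomposition} of a flow writes it as $\sum_i w_iP_i$ with paths $P_i$ and weights $w_i>0$. The optimum $k$ is the least number of paths in a decomposition of $f$ with integer weights. The \emph{bottleneck} of a path is the smallest edge value on it.

We use three elementary facts. The first two are the flow decomposition theorem and the integrality theorem for circulations~\cite{ahuja}, the latter applied after adding an edge from $t$ to $s$.

\begin{description}
\item[(F1)] Every flow $a$ can be decomposed into at most $m$ paths in polynomial time. If $a$ is integral, the weights can be taken integral, and then there are also at most $|a|$ paths. In particular $k\le m$.
\item[(F2)] For every flow $g$ and every $u>0$, one can find in polynomial time a \emph{$u$-rounding} of $g$. This is a flow $z$ in which each $z(e)$ is $g(e)$ rounded up or down to a multiple of $u$, and $|z|$ is obtained from $|g|$ in the same way. Multiples of $u$ stay unchanged.
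\item[(F3)] A decomposition of $f$ into $K$ paths with arbitrary positive weights gives one into at most $2K$ paths with integer weights. Indeed, after rounding all weights down, the remainder is an integral flow of value less than $K$, and (F1) applies.
\end{description}

By (F3), our results also hold when real weights are allowed. Our algorithms start from a decomposition in which paths may be used fractionally.

\begin{definition}[Candidate]
A \emph{candidate} for a nonzero flow $a$ is a list of paths $P$, each with a rational \emph{size} $b_P>0$ and \emph{multiplicity} $y_P>0$, such that
\[
a=\sum_P y_Pb_P\,P\qquad\text{and}\qquad b_P\le a(e)\ \text{ for every } e\in P .
\]
A path may be listed more than once. The \emph{load} of the candidate is $\Phi=\sum_P y_P$.
\end{definition}

The load is at least $1$, because $a(e)=\sum_{P\ni e}y_Pb_P\le\Phi\,a(e)$ for every edge $e$.

\begin{lemma}\label{lem:lp}
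One can compute in polynomial time a candidate for $f$ of load $\varphi\le k$, in which the size of every path is its bottleneck.
\end{lemma}

\begin{proof}
For each distinct edge value $\theta$, take a variable flow $x_\theta$ that vanishes on the edges with $f(e)<\theta$. Solve the linear program that minimizes $\sum_\theta|x_\theta|/\theta$ subject to $\sum_\theta x_\theta=f$. Its optimum is at most $k$. To see this, put each path of a minimum decomposition into $x_\theta$, where $\theta$ is its bottleneck. The path has weight at most $\theta$, so it contributes at most $1$.

Now decompose each $x_\theta$ of an optimal solution by (F1). A path $P$ of weight $w$ in $x_\theta$ has bottleneck $b_P\ge\theta$, and we give it multiplicity $y_P=w/b_P\le w/\theta$. The load is at most the optimum of the program. \qed
\end{proof}

The symbol $\varphi$ always denotes the load of this candidate, so $1\le\varphi\le k\le m$.

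\section{Excess Flow and Properties of Safe Thresholds}

Fix a flow $a$ and a candidate for it. A path of size at least $\tau$ uses only edges with $a(e)\ge\tau$. Only the smaller paths can leave this subgraph, and we count all of their weight as lost.

\begin{definition}[Excess flow]
The \emph{leakage} below $\tau$ is $\lambda(\tau)=\sum_{P:\,b_P<\tau}y_Pb_P$. The \emph{excess flow} of a level $\theta>0$ over $\tau$ is $\theta-\lambda(\tau)$.
\end{definition}

On every edge that reaches level $\theta$, the excess flow is carried by paths of size at least $\tau$. This remains true when all sizes are capped at $\theta$.

\begin{lemma}\label{lem:excess}
Every edge $e$ with $a(e)\ge\theta$ satisfies
\[
\sum_{P\ni e,\ b_P\ge\tau}y_P\min(b_P,\theta)\ \ge\ \theta-\lambda(\tau).
\]
\end{lemma}

\begin{proof}
For $P\ni e$, both $b_P$ and $\theta$ are at most $a(e)$, so $\min(b_P,\theta)\ge b_P\theta/a(e)$. Hence $\sum_{P\ni e}y_P\min(b_P,\theta)\ge\theta$. The paths with $b_P<\tau$ contribute at most $\lambda(\tau)$ to this sum. \qed
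\end{proof}

Define the \emph{layer} above a threshold $\theta\ge0$ as the flow
\[
g_\theta=\sum_P y_P\max(b_P-\theta,0)\,P .
\]
Then $g_0=a$, and for $\theta<\theta'$ we have
\begin{equation}\label{eq:diff}
g_\theta-g_{\theta'}=\sum_P y_P\bigl(\min(b_P,\theta')-\min(b_P,\theta)\bigr)P ,
\end{equation}
which is a flow of value at most $\Phi\theta'$. So the layers are nested, and we want them to stay nested after rounding.

\begin{definition}[Safe pair]
Two powers of two $4\le\theta<\theta'$ form a \emph{safe pair} if $z'\le z$ for every $(\theta/4)$-rounding $z$ of $g_\theta$ and every $(\theta'/4)$-rounding $z'$ of $g_{\theta'}$.
\end{definition}

As with safe paths, one excess flow certifies this property of all solutions.

\begin{lemma}\label{lem:safe}
Two powers of two $4\le\theta<\theta'$ form a safe pair if the excess flow $\theta'-\lambda(2\theta)$ is at least $\theta'/2$.
\end{lemma}

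\begin{proof}
Consider roundings $z,z'$ and an edge $e$. If $g_{\theta'}(e)=0$, then $z'(e)=0\le z(e)$. Otherwise some path through $e$ has size above $\theta'$, so $a(e)>\theta'$. A path with $b_P\ge2\theta$ satisfies $\min(b_P,\theta)=\theta\le\frac12\min(b_P,\theta')$. By~\eqref{eq:diff} and Lemma~\ref{lem:excess},
\[
g_\theta(e)-g_{\theta'}(e)\ \ge\ \frac12\sum_{P\ni e,\ b_P\ge2\theta}y_P\min(b_P,\theta')\ \ge\ \frac{\theta'-\lambda(2\theta)}2\ \ge\ \frac{\theta'}4 .
\]
Therefore $z'(e)\le g_{\theta'}(e)+\theta'/4\le g_\theta(e)$. Moreover, $z'(e)$ is a multiple of $\theta/4$. So it is at most $g_\theta(e)$ rounded down to a multiple of $\theta/4$, which is at most $z(e)$. \qed
\end{proof}

\section{Simple Rounding Algorithm}

We now turn safe pairs into a decomposition. For use in Section~\ref{sec:large}, we keep track of the paths that are smaller than the largest allowed size. A candidate has \emph{parameters} $(\Phi,\Psi,B)$ if its load is $\Phi$, all its sizes are at most $B$, and the paths of size strictly less than $B$ have total multiplicity $\Psi$.

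\subsection{Rounding a Candidate}

\begin{lemma}\label{lem:round}
Given an integral flow $a$ and a candidate for it with parameters $(\Phi,\Psi,B)$, one can decompose $a$ in polynomial time into $O\bigl(\Phi(\Psi+\log(2+B))\bigr)$ paths with integer weights.
\end{lemma}

\begin{proof}
Let $\theta_1=4$, and let $\theta_{j+1}$ be the least power of two that is at least $\max(2\theta_j,2\lambda(2\theta_j))$. Stop at the first index $J$ with $2\theta_J>B$. The thresholds at least double, so $J\le\log(2+B)$. Put $u_j=\theta_j/4$, and let $z_j$ be any $u_j$-rounding of $g_{\theta_j}$.

Consecutive thresholds form safe pairs by Lemma~\ref{lem:safe}. Also $z_1\le a$, because $u_1=1$, $g_{\theta_1}\le a$, and $a$ is integral. Hence every term of
\[
a=(a-z_1)+\sum_{j<J}u_j\cdot\frac{z_j-z_{j+1}}{u_j}+u_J\cdot\frac{z_J}{u_J}
\]
is a positive integer times an integral flow. We decompose these flows by (F1), so the number of paths is at most the sum of their values. By~\eqref{eq:diff} and $\Phi\ge1$,
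\[
|a-z_1|\le4\Phi+1,\qquad
\frac{|z_j-z_{j+1}|}{u_j}\le\frac{\Phi\theta_{j+1}+u_j+u_{j+1}}{u_j}\le6\Phi\,\frac{\theta_{j+1}}{\theta_j},\qquad
\frac{|z_J|}{u_J}\le\frac{\Phi B}{u_J}+1\le8\Phi+1 .
\]

It remains to sum the ratios, which satisfy $\theta_{j+1}/\theta_j\le2+4\lambda(2\theta_j)/\theta_j$. For $j<J$, a path $P$ contributes to $\lambda(2\theta_j)$ only if $b_P<2\theta_j\le B$. Over the indices $j$ for which it contributes, the quantities $b_P/\theta_j$ start below $2$ and at least halve at each step, so they sum to less than $4$. Thus $\sum_{j<J}\lambda(2\theta_j)/\theta_j\le4\Psi$. In total we use at most $14\Phi+6\Phi(2J+16\Psi)$ paths. \qed
\end{proof}

Apply Lemma~\ref{lem:round} to the candidate of Lemma~\ref{lem:lp}, with $B=W$ and $\Psi\le\varphi\le k$. This gives $O(k^2+k\log W)$ paths. We return the smaller of this decomposition and the one from (F1). The former has ratio $O(\sqrt m+\log W)$ when $k\le\sqrt m$, and the latter has ratio at most $\sqrt m$ otherwise. This proves our first theorem.

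\thmSimple*

\subsection{Rounding a Perturbed Candidate}

It is enough to have a candidate for a nearby flow.

\begin{lemma}\label{lem:perturb}
Let $h$ be a flow given with a candidate with parameters $(\Phi,\Psi,B)$, and let $0<\epsilon\le1/(4m\Phi)$ be rational. Let $a$ be an integral signed flow with $|a(e)-h(e)|\le\epsilon h(e)$ on every edge. Then $a$ is a flow, and it can be decomposed in polynomial time into $O\bigl(\Phi(\Psi+\log(2+B))\bigr)$ paths.
\end{lemma}

\begin{proof}
Write $a=(1-\epsilon)h+a'$, where $a'$ is a flow with $a'\le2\epsilon h$. We build a candidate for $a$. For the first term, keep the candidate of $h$ and multiply its sizes by $1-\epsilon$.

For the second term, decompose $a'$ into at most $m$ paths. Let $P$ be one of them, and let $h_P=\min_{e\in P}h(e)$. The weight $w$ of $P$ is at most $2\epsilon h_P$. Give $P$ the size $b_P=(1-\epsilon)\min(B,h_P)$, which is at most $a(e)$ for all $e\in P$. Since $h_P\le\Phi B$ and $\Phi\ge1$, we have $b_P\ge h_P/(2\Phi)$. So the multiplicity $w/b_P$ is at most $4\epsilon\Phi\le1/m$.

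The new paths have total multiplicity at most $1$. The candidate therefore has parameters $(\Phi',\Psi',(1-\epsilon)B)$ with $\Phi'\le\Phi+1$ and $\Psi'\le\Psi+1$, and Lemma~\ref{lem:round} applies. \qed
\end{proof}

\section{Algorithm for Arbitrary Flow Values}\label{sec:large}

All edge values are subset sums of $k$ unknown weights. We cannot find these weights, but we can find a few edge values that generate the others with moderate coefficients. We then round the coefficients in place of the values.

\subsection{A Small Basis for the Edge Values}

\begin{definition}[Basis]
A \emph{basis of height $V$}, for a positive integer $V$, is a list of edge values $\gamma_1<\dots<\gamma_d$ together with a representation $x=\sum_i v_i(x)\gamma_i$ of every edge value $x$. The coefficients are integers with $|v_i(x)|\le V$, and $v_i(x)=0$ whenever $\gamma_i>x$.
\end{definition}

In a basis, $d\le m$ and $\gamma_1$ is the smallest edge value. A list of edge values is \emph{dissociated} if no member is a combination of the earlier members with coefficients in $\{-1,0,1\}$.

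\begin{lemma}\label{lem:count}
A dissociated list of $d$ edge values satisfies $2^d\le(d+1)^k$, and hence $d=O(k\log 2k)$.
\end{lemma}

\begin{proof}
The $2^d$ subset sums of the list are distinct. Otherwise, the last member in the symmetric difference of two subsets with equal sums would be a forbidden combination. Each member is a subset sum of the weights $w_1,\dots,w_k$ of a minimum decomposition. So each subset sum of the list has the form $\sum_i n_iw_i$ with $n_i\in\{0,\dots,d\}$. \qed
\end{proof}

In the \emph{closest vector problem} (CVP) we are given a full-rank lattice in $\mathbb Z^r$ and a target vector. A $\rho(r)$-approximation returns a lattice vector whose Euclidean distance to the target is at most $\rho(r)$ times the minimum. We take $\rho$ to be nondecreasing, integer-valued and computable in time polynomial in $r$. Babai's algorithm~\cite{babai}, which is based on LLL reduction~\cite{lll}, achieves the factor $2^{r/2}$ in deterministic polynomial time. So $\rho(r)=2^r$ is available.

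\begin{lemma}\label{lem:basis}
Given a polynomial-time $\rho(r)$-approximation for CVP, one can compute in polynomial time a basis with $d=O(k\log 2k)$ members and height $d\rho(d)$.
\end{lemma}

\begin{proof}
Start the list with the smallest edge value, and scan the others in increasing order. Let $\gamma=(\gamma_1,\dots,\gamma_r)$ be the current list and $x$ the next value. If $\gcd(\gamma_1,\dots,\gamma_r)$ does not divide $x$, append $x$. Otherwise, use the Hermite normal form~\cite{kannan} to compute $v_0\in\mathbb Z^r$ with $v_0\cdot\gamma=x$, and a lattice basis of $\mathcal L_0=\{z\in\mathbb Z^r:z\cdot\gamma=0\}$. The integer representations of $x$ are exactly the vectors $v_0-z$ with $z\in\mathcal L_0$.

Consider the full-rank lattice $\mathcal L=\mathcal L_0+\mathbb Z\cdot2x\gamma$. The vector $2x\gamma$ is orthogonal to $\mathcal L_0$, and it is at least twice as long as the component of $v_0$ along $\gamma$. Hence dropping the multiple of $2x\gamma$ from a vector of $\mathcal L$ never moves it away from $v_0$. It follows that the distance from $v_0$ to $\mathcal L$ is the least norm of a representation of $x$, and that the CVP algorithm gives a representation $v$ of norm at most $\rho(r)$ times the least.

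If $\|v\|_2\le r\rho(r)$, record $v$ as the representation of $x$. Otherwise append $x$. A member of the list is represented by itself. A value with a representation in $\{-1,0,1\}^r$ is never appended, since that representation has norm at most $r$. So the list is dissociated, and Lemma~\ref{lem:count} bounds $d$. \qed
\end{proof}

The coefficients of a basis need not satisfy conservation of flow. A spanning tree repairs this.

\begin{lemma}\label{lem:tree}
Given a basis of height $V$, one can compute in polynomial time integral signed flows $c_1,\dots,c_d$ with $f=\sum_i\gamma_ic_i$, such that for every edge $e$ we have $\sum_i|c_i(e)|\le m^2V$, and $c_i(e)=0$ whenever $f(e)<\gamma_i$.
\end{lemma}

\begin{proof}
Identify $s$ with $t$, so that signed flows become circulations. Let $T$ be a spanning tree of the underlying undirected multigraph of maximum weight with respect to $f$. For $e\notin T$, let $\chi_e$ be the circulation around the fundamental cycle of $e$, with entries in $\{-1,0,1\}$ and $\chi_e(e)=1$. By the maximality of $T$, every edge of this cycle has value at least $f(e)$. A circulation is determined by its entries outside $T$, so $f=\sum_{e\notin T}f(e)\chi_e$.

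Put $c_i=\sum_{e\notin T}v_i(f(e))\,\chi_e$. Then $f=\sum_i\gamma_ic_i$, and $\sum_i|c_i(e)|\le dmV\le m^2V$ on every edge. If $c_i(e')\ne0$, then $e'$ lies on the cycle of some $e$ with $v_i(f(e))\neq0$, and so $f(e')\ge f(e)\ge\gamma_i$. \qed
\end{proof}

\subsection{From a Basis to a Decomposition}

The flows $c_i$ may have negative entries. We make each of them nonnegative by adding a path cover of the heavy edges, and we subtract these covers from the rest of $f$. The excess flow provides covers that avoid the light edges.

\begin{lemma}\label{lem:main}
Given a basis with $d$ members and height $V$, one can decompose $f$ in polynomial time into $O\bigl(\varphi^2+\varphi d\log(mV)\bigr)$ paths with integer weights.
\end{lemma}

\begin{proof}
Take the candidate of Lemma~\ref{lem:lp}, with leakage $\lambda$, and the signed flows $c_i$ of Lemma~\ref{lem:tree}. Let $C=20m^2V$. Then $3\varphi\le C$ and $d<C$, and $\sum_i|c_i(e)|\le C$ on every edge. Moreover, Lemma~\ref{lem:perturb} applies with $\epsilon=1/C$ to every candidate of load at most $5\varphi$.

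\paragraph{Blocks.}
Cut the basis between $\gamma_i$ and $\gamma_{i+1}$ whenever $\gamma_{i+1}>C^{11}\gamma_i$. Let $I_1,\dots,I_p$ be the resulting blocks of indices, and let $\alpha_j$ and $\beta_j$ be the smallest and largest members of block $j$. Set $\beta_0=0$ and $\alpha_{p+1}=\infty$. Define
\[
E_j=\{e:f(e)\ge\alpha_j\},\qquad F_j=\sum_{i\in I_j}\gamma_ic_i,\qquad o_j=\sum_{P:\ \alpha_j\le b_P<\alpha_{j+1}}y_Pb_P\,P .
\]
Both $F_j$ and $o_j$ vanish outside $E_j$, and $f=\sum_jF_j=\sum_jo_j$. Let $\varphi_j$ be the total multiplicity of the paths in $o_j$, so that $\sum_j\varphi_j=\varphi$. On every edge,
\begin{equation}\label{eq:F}
|F_j(e)|\le C\beta_j\qquad\text{and}\qquad\Bigl|\sum_{l\le j}F_l(e)\Bigr|\le C\beta_j .
\end{equation}
An edge outside $E_{j+1}$ therefore has value $f(e)=\sum_{l\le j}F_l(e)\le C\beta_j$. Every size is an edge value, so $b_P<\alpha_{j+1}$ implies $b_P\le C\beta_j$. Hence, for $0\le j\le p$ and every edge $e$,
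\begin{equation}\label{eq:o}
\sum_{l\le j}o_l(e)\le\lambda(\alpha_{j+1})\le\varphi C\beta_j\le C^2\beta_j .
\end{equation}

\paragraph{Covers.}
By~\eqref{eq:o}, the excess flow $\alpha_j-\lambda(\alpha_j)$ is at least $\alpha_j/2$. Lemma~\ref{lem:excess} with $\theta=\tau=\alpha_j$ shows that the flow $2\sum_{P:\,b_P\ge\alpha_j}y_PP$ is at least $1$ on $E_j$. It vanishes outside $E_j$ and has value at most $2\varphi$. Let $\sigma_j$ be a $1$-rounding of it, and let $\sigma_{p+1}=0$. Then $\sigma_j$ vanishes outside $E_j$, and
\[
1\le\sigma_j(e)\le|\sigma_j|\le3\varphi\le C\qquad\text{for } e\in E_j .
\]
By (F1), $\sigma_j$ is a sum of at most $3\varphi$ paths of weight $1$, which we call its \emph{unit paths}.

\paragraph{Splitting the flow.}
Let $\mu_j=\alpha_j/C^6$. Let $M_j$ be the least multiple of $\mu_j$ that is at least $C^4\beta_j$, and let $M_0=0$. Then
\begin{equation}\label{eq:M}
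M_j\le C^5\beta_j\qquad\text{and}\qquad M_{j-1}\le C^5\beta_{j-1}\le\mu_j .
\end{equation}
For $i\in I_j$, write $\gamma_i=q_i\mu_j+\eta_i$ with an integer $q_i$ and $0\le\eta_i<\mu_j$. Define an integral signed flow $a_j$ and a number $\nu_j$ by
\[
a_j=\sum_{i\in I_j}q_ic_i+\frac{M_j}{\mu_j}\,\sigma_{j+1}-C^3\sigma_j,\qquad
\nu_j=C^3\mu_j-C^2\sum_{i\in I_j}\eta_i-M_{j-1}.
\]
By~\eqref{eq:M}, $\nu_j\ge(C^3-C^2d-1)\mu_j\ge0$. We have
\begin{equation}\label{eq:split}
f=\sum_{j=1}^p\Bigl[\mu_ja_j+\sum_{i\in I_j}\eta_i\,(c_i+C^2\sigma_j)+\nu_j\sigma_j\Bigr],
\end{equation}
because the $j$th bracket equals $F_j+M_j\sigma_{j+1}-M_{j-1}\sigma_j$, and the last two terms telescope. All coefficients in~\eqref{eq:split} are nonnegative. By (F3), it suffices to decompose each $\sigma_j$, each $c_i+C^2\sigma_j$, and each $a_j$.

\paragraph{The pieces $\sigma_j$ and $c_i+C^2\sigma_j$.}
Each $\sigma_j$ needs at most $3\varphi$ paths. The unit paths of $\sigma_j$, with size $C^2$ and multiplicity $1$, form a candidate for $h=C^2\sigma_j$ with parameters $(|\sigma_j|,0,C^2)$. For $i\in I_j$, the signed flow $c_i$ vanishes outside $E_j$, and $|c_i(e)|\le C\le h(e)/C$ on $E_j$. So Lemma~\ref{lem:perturb} decomposes $c_i+C^2\sigma_j$ into $O(\varphi\log C)$ paths. Together these pieces use $O(\varphi d\log C)$ paths.

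\paragraph{The pieces $a_j$.}
We compare $\mu_ja_j$ with the flow $h_j=o_j+M_j\sigma_{j+1}$. Their difference is
\[
\Delta=\mu_ja_j-h_j=(F_j-o_j)-\sum_{i\in I_j}\eta_ic_i-C^3\mu_j\sigma_j .
\]
On each edge, the last two terms together have absolute value at most $(C+C^4)\mu_j$. We claim that $|\Delta(e)|\le h_j(e)/C$ on every edge $e$.
\begin{itemize}
\item If $e\notin E_j$, both sides are zero.
\item If $e\in E_j\setminus E_{j+1}$, then $f(e)=\sum_{l\le j}F_l(e)=\sum_{l\le j}o_l(e)$. Using~\eqref{eq:F} and~\eqref{eq:o} for $j-1$, and then~\eqref{eq:M}, we get $|F_j(e)-o_j(e)|\le(C+C^2)\beta_{j-1}\le\mu_j$. Hence $|\Delta(e)|\le2C^4\mu_j\le\alpha_j/(2C)$. The claim follows from
\begin{equation}\label{eq:half}
h_j(e)=o_j(e)\ge f(e)-\lambda(\alpha_j)\ge f(e)/2\ge\alpha_j/2 .
\end{equation}
\item If $e\in E_{j+1}$, then $h_j(e)\ge M_j\ge C^4\beta_j$. By~\eqref{eq:F} and~\eqref{eq:o}, $|\Delta(e)|\le(C+C^2)\beta_j+(C+C^4)\mu_j\le C^3\beta_j$.
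\end{itemize}

Next we give a candidate for $h_j$. Take each path of $o_j$ with size $b_P/2$ and multiplicity $2y_P$, and each unit path of $\sigma_{j+1}$ with size $M_j$ and multiplicity $1$. All these sizes are at most $M_j$, so the size condition holds on $E_{j+1}$. Only paths of $o_j$ use $E_j\setminus E_{j+1}$, and there the condition holds by~\eqref{eq:half}. The load is at most $2\varphi_j+3\varphi\le5\varphi$, and the paths of size less than $M_j$ have total multiplicity $2\varphi_j$.

Dividing the sizes by $\mu_j$ gives a candidate for $h_j/\mu_j$ with size bound
\[
B=M_j/\mu_j\le C^{11}\beta_j/\alpha_j\le C^{11|I_j|}.
\]
By the claim and Lemma~\ref{lem:perturb}, $a_j$ is a flow and decomposes into $O\bigl(\varphi(\varphi_j+|I_j|\log C)\bigr)$ paths. Summing over $j$ gives $O(\varphi^2+\varphi d\log C)$. All numbers involved have bit length polynomial in the input size and $\log V$. \qed
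\end{proof}

With Babai's algorithm, Lemma~\ref{lem:basis} gives $d=O(k\log m)$ and $\log(mV)=O(k\log m)$. Lemma~\ref{lem:main} then yields $O(k^3\log^2m)$ paths. Comparing with (F1) as before, the ratio is of order at most
\[
\min\bigl(k^2\log^2m,\ m/k\bigr)\le(k^2\log^2m)^{1/3}(m/k)^{2/3}=(m\log m)^{2/3}.
\]
This proves our second theorem.

\thmGeneral*

\section{Tightness of the Bounds}\label{sec:tight}

For a constant $\delta>0$ and an integer $N$, put $\ell=\lceil N^{2-\delta}\rceil$, $\kappa=\lceil N^\delta\rceil$ and $Q=2^\ell$. Draw $x_1,\dots,x_N$ independently and uniformly from $\{0,\dots,Q-1\}$. A \emph{planted sample} is $\sum_{i\in S}x_i\bmod Q$ for a uniformly random set $S$ of $\kappa$ indices. A \emph{uniform sample} is a uniformly random element of $\{0,\dots,Q-1\}$.

\paragraph{Sparse subset sum assumption.}
For every sufficiently small rational $\delta>0$, no randomized polynomial-time algorithm, given $x_1,\dots,x_N$ and one sample, distinguishes a planted sample from a uniform one with advantage at least $1/N^{O(1)}$ for all large $N$.

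\begin{remark}
The pseudorandomness of subset sums was studied by Impagliazzo and Naor~\cite{impagliazzo}. Sparse versions appear in Gentry's encryption scheme~\cite{gentry} and as the planted $k$-SUM problem~\cite{agrawal}. The parameters above are our choice, made to lie outside the attacks that we know. Enumerating $S$ takes superpolynomial time. The polynomial-time lattice attack of Lagarias and Odlyzko~\cite{lagarias} needs numbers of $N^{2-o(1)}$ bits, as does its improvement by Joux and W\k{e}grzycki~\cite{joux}. We do not know how to derive the assumption from a worst-case one.
\end{remark}

\thmHard*

\begin{proof}
We may assume $\varepsilon<2/3$. Fix $\delta\le\varepsilon/5$ for which the assumption holds, and let $N$ be large. Consider $N\ell$ samples $\xi_{j,i}$, with $1\le j\le\ell$ and $1\le i\le N$. They are independent given $x_1,\dots,x_N$, and are either all planted or all uniform.

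Let $F=8N\kappa Q$. The graph is a series of $\ell$ bundles, each consisting of $N+1$ parallel edges. For $i\le N$, the $i$th edge of bundle $j$ has flow $\xi_{j,i}+\kappa Q$. The last edge brings the total of the bundle to $F$, and its flow is positive. We have $m=O(N^3)$ and $\log W=O(N^2)$.

\paragraph{Planted samples.}
The number of sets of one bundle that contain a given index is binomial with mean $\kappa$. By the Chernoff bound it exceeds $6\kappa$ with probability at most $2^{-6\kappa}$. So with probability $1-o(1)$, this happens for none of the $N\ell$ pairs of an index and a bundle.

In that case, take $6\kappa$ copies of each weight $x_i$, take $N\kappa$ copies of the weight $Q$, and add one positive weight that brings the total to $F$. A sample with set $S$ equals $\sum_{i\in S}x_i-qQ$ for some $0\le q<\kappa$. Its edge is therefore filled exactly by one copy of $x_i$ for each $i\in S$, together with $\kappa-q$ copies of $Q$. There are enough copies to fill the first $N$ edges of a bundle in this way, and the unused weights fill the last edge. Following each weight through the bundles gives a path. After discarding zero weights, we get $k\le7N\kappa+1=O(N^{1+\delta})$.

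\paragraph{Uniform samples.}
Let $K=\lfloor N\ell/(2\log N)\rfloor$. There are $(N+1)^\ell$ paths, and $F+1\le Q^2$ possible weights including zero. So the number of flows of value $F$ that have a decomposition into at most $K$ paths with integer weights is at most
\[
\bigl(Q^2(N+1)^\ell\bigr)^K=2^{K\ell(2+\log(N+1))}\le2^{(1/2+o(1))N\ell^2}.
\]
Our flow is uniformly distributed over $Q^{N\ell}=2^{N\ell^2}$ flows. Hence $k>K$ with probability $1-o(1)$.

\paragraph{The distinguisher.}
Suppose an algorithm meets one of the three guarantees with probability at least $2/3$. When $k=O(N^{1+\delta})$, the guarantees give, respectively,
\[
O(N^{3+\delta-3\varepsilon}),\qquad O(N^{3+\delta-2\varepsilon}),\qquad N^{3+3\delta-\varepsilon}(\log N)^{O(1)}
\]
paths. Each bound is at most $N^{3-2\delta}(\log N)^{O(1)}$, which is less than $K=\Omega(N^{3-\delta}/\log N)$. Run the algorithm, and answer ``planted'' if it returns a valid decomposition into at most $K$ paths. This distinguishes the two cases with advantage at least $1/2$.

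Finally, given $x_1,\dots,x_N$ and a single unknown sample, place that sample at a uniformly random one of the $N\ell$ positions. Generate planted samples for the earlier positions and uniform samples for the later ones. By the standard hybrid argument, the test now has advantage at least $1/(2N\ell)$, which contradicts the assumption. \qed
\end{proof}

\begin{remark}
On a series of bundles, a decomposition with real weights is, after normalization, a coupling of the distributions given by the bundles. By (F3), Theorems~\ref{thm:general} and~\ref{thm:hard} therefore also apply to finding a coupling of minimum support, with $m$ the total support size of the marginals. This is the order-zero case of minimum R\'enyi entropy coupling, for which Wang~\cite{wang} proves constant-factor hardness.
\end{remark}

\section{Conclusion}

Subtracting the leakage from the flow on an edge was introduced to certify paths that occur in every decomposition. A similar quantity for the subgraph of heavy edges certifies that the layers of a fractional decomposition stay nested under every rounding. This gives exact decompositions into $O(k^2+k\log W)$ paths on all DAGs and, together with lattice reduction, into $O(k^3\log^2m)$ paths. Under the sparse subset sum assumption, the exponent in the resulting ratio $O((m\log m)^{2/3})$ cannot be improved.

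Our lower bound uses very large flow values, and we do not know whether $O(\sqrt m)$ is the best ratio when $W$ is polynomial. It would also be valuable to base Theorem~\ref{thm:hard} on a worst-case lattice assumption, which would be a converse to Theorem~\ref{thm:barrier}(a). Finally, we have not evaluated the algorithms experimentally. The one behind Theorem~\ref{thm:simple} needs only one linear program and ordinary flow rounding, so it could be tested on the instances where greedy-width performs poorly.

\appendix

\section{Limits on Hardness beyond the Square Root}\label{apn:barrier}

We use the following theorem of Aharonov and Regev~\cite{aharonov}. There are a positive integer $c_0$ and a polynomial-time verifier that takes a full-rank lattice in dimension $r$, a target vector, and a number $D>0$. If the distance from the target to the lattice exceeds $c_0\sqrt r\,D$, the verifier accepts some witness of polynomial length. If the distance is at most $D$, it accepts none.

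\thmBarrier*

\begin{proof}
(a) Apply Lemma~\ref{lem:basis} with $\rho(r)=2^{\lceil r^\delta\rceil}$. Then $d=O(k\log m)$ and $\log(mV)=O(k^\delta\log m)$, so Lemma~\ref{lem:main} gives $O(k^{2+\delta}\log^2m)$ paths. This achieves the stated ratio when $k\le m^{1/(2+\delta)}$, and (F1) achieves it otherwise.

(b) We give a polynomial-time verifier that accepts no witness when $k\le K$, and accepts some witness when $k>cK\sqrt m\log m$. A many-one reduction from SAT would then place SAT in coNP.

The verifier computes $\varphi$ by Lemma~\ref{lem:lp} and accepts if $\varphi>K$. Otherwise it expects a list of edge values $\gamma_1<\dots<\gamma_d$ with $2^d>(d+1)^K$. For every $1\le r<d$, it checks that one of two conditions holds. The first is that $\gcd(\gamma_1,\dots,\gamma_r)$ does not divide $\gamma_{r+1}$. The second is that it has been given an Aharonov--Regev witness, with $D=r$, for the lattice $\mathcal L$ and target $v_0$ that the proof of Lemma~\ref{lem:basis} builds for $x=\gamma_{r+1}$.

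Suppose the verifier accepts. Then either $k\ge\varphi>K$, or the list is dissociated and Lemma~\ref{lem:count} gives $(d+1)^k\ge2^d>(d+1)^K$. In both cases $k>K$.

Conversely, let $c\ge1$, and suppose that $k>cK\sqrt m\log m$ and $\varphi\le K$. Note that $K<k\le m$. Scan the edge values in increasing order, and append a value to the list exactly when it has no integer representation of Euclidean norm at most $c_0m^2$ by the current list. This gives a basis of height $c_0m^2$. Since $c_0m^2\ge c_0\sqrt r\cdot r$, all the required witnesses exist. So the verifier accepts this list unless $2^d\le(d+1)^K$.

In that remaining case $d=O(K\log m)$, and Lemma~\ref{lem:main} gives $k\le c_1K^2\log^2m$ for an absolute constant $c_1$. Then $k^2\le mk\le c_1mK^2\log^2m$, which is a contradiction for $c\ge\sqrt{c_1}$. \qed
\end{proof}

\end{document}
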